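\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of partial $W^{2,p}$ regularity]{A short proof of partial $W^{2,p}$ regularity\\ for optimal transport maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of a theorem of Chen and Figalli: for general costs and positive continuous densities, the optimal transport potential belongs to $W^{2,p}_{loc}$ for every finite $p$, away from a closed null set that does not depend on $p$. No regularity theory for the Monge--Amp\`ere equation or for optimal maps is used. The proof rests on the arithmetic--geometric mean inequality, interior estimates for harmonic functions, and a covering by Euclidean balls.
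\end{abstract}

\maketitle

\section{Introduction}

Whether an optimal transport map is regular depends both on the cost and on the geometry of the domains. For the quadratic cost and a convex target, regularity follows from the work of Caffarelli \cite{C90,C92}. For other costs, Ma, Trudinger, and Wang \cite{MTW} found a fourth order condition under which a regularity theory is available, and Loeper \cite{L} showed that without it the map can be discontinuous even for smooth densities.

\vskip 10pt

In general, then, one can only expect regularity outside a small set. This was obtained by Figalli and Kim \cite{FK} for the quadratic cost (see \cite{CLLLW} for a recent bound on the dimension of the singular set), and by De Philippis and Figalli \cite{DF} for general costs. Goldman and Otto \cite{GO} found a variational proof, later extended to continuous densities by Goldman \cite{G} and to general costs by Otto, Prod'homme, and Ried \cite{OPR}. For continuous densities, these works give H\"older continuity of the map. Chen and Figalli \cite{CF} went further and proved that, off a closed null set, the potential is in $W^{2,p}_{loc}$ for all $p<\infty$. Their proof, the only one we know of, builds on \cite{C92} and \cite{DF}. It also requires engulfing and covering properties of sections, an approximation by $C^2$ solutions, and a density estimate obtained through convex envelopes.

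\vskip 10pt

The purpose of this note is to prove the theorem of Chen and Figalli with none of these tools. To explain the idea, take $c(x,y)=-x\cdot y$ and $f=g=1$, and write the optimal map as $x+\nabla\phi(x)$. Since $\det(\Id+D^2\phi)=1$ a.e., the arithmetic--geometric mean inequality shows that $\Delta\phi$ is a nonnegative measure. On the other hand, conservation of mass gives, for a cutoff function $\eta$,
\[
\int\eta\,\Delta\phi=\int\bigl[\eta(x+\nabla\phi)-\eta(x)-\nabla\eta\cdot\nabla\phi\bigr]\le C\int|\nabla\phi|^2 .
\]
So the \emph{total mass} of $\Delta\phi$ is quadratically small. We use this bound twice. First, it shows that $\phi$ is close to a harmonic function, so that flatness improves at smaller scales. Second, it shows that the ellipsoids on which the Laplacian first becomes large have small total volume. These ellipsoids have bounded eccentricity, so Euclidean balls suffice to cover them. Since we work with the Hessian as a measure, no regularization is needed.

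Several ingredients are borrowed. The blow-up at points of twice differentiability is that of \cite{DF}. The passage from harmonic approximation to improvement of flatness, including the matrix $e^{-H/2}$ in Lemma \ref{improve}, follows \cite{GO,G,OPR}. There the harmonic approximation comes from the construction of a competitor (see also \cite{KO}), which the computation above replaces. Sup bounds like Lemma \ref{basic}(a) are well known \cite{BJR,GO}, and so is the use of the arithmetic--geometric mean inequality for Brenier maps, for instance in \cite{FMP}. Proving geometric decay of the level sets of the Hessian by affine renormalization is Caffarelli's strategy \cite{C90}, and removing the dependence on $p$ by passing to smaller scales is an idea of \cite{CF}. The paper \cite{CF} also contains a separate estimate up to the boundary for almost quadratic costs, which we do not address; see \cite{CLW} for a recent global result for the quadratic cost.

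\vskip 10pt

Section 2 fixes the notation and states the results. Section 3 proves the local statement, Proposition \ref{p1}, and Section 4 deduces the main results from it.

\section{Preliminaries and main results}

Let $X,Y\subset\R^n$ be bounded open sets. As in \cite{CF}, the cost $c:X\times Y\to\R$ is subject to the following conditions, where $D_{xy}c=(\partial_{x_i}\partial_{y_j}c)_{ij}$.
\medskip

(\textbf{C0}) $c\in C^3(X\times Y)$ and $\|c\|_{C^3(X\times Y)}<\infty$.

(\textbf{C1}) $D_xc(x,\cdot)$ is injective on $Y$ for each $x\in X$.

(\textbf{C2}) $D_yc(\cdot,y)$ is injective on $X$ for each $y\in Y$.

(\textbf{C3}) $D_{xy}c$ is invertible at each point of $X\times Y$.
\medskip

Let $f$ and $g$ be probability densities on $X$ and $Y$. The optimal map $T:X\to Y$ and its potential $u:X\to\R$ have the following properties \cite[Chapter 10]{V}, which are all we use about them: $u=\sup_{y\in Y}\{-c(\cdot,y)+\lambda_y\}$ for some constants $\lambda_y$, $T_\sharp f=g$, and for a.e.\ $x\in X$
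\begin{equation}\label{support}
u(z)+c(z,T(x))\ge u(x)+c(x,T(x))\qquad\text{for all }z\in X.
\end{equation}

By (\textbf{C0}), $u$ is bounded and locally semiconvex. Hence $\nabla u$ is continuous on the set where it exists, and $D^2u$ is a matrix-valued measure with nonnegative singular part. By Alexandrov's theorem \cite[Theorems 14.1 and 14.25]{V}, $u$ is twice differentiable at a.e.\ $\bar x$. This means that $u$ has a second order Taylor expansion at $\bar x$, with Hessian $\nabla^2u(\bar x)$, and that
\begin{equation}\label{alex}
\nabla u(x)=\nabla u(\bar x)+\nabla^2u(\bar x)(x-\bar x)+o(|x-\bar x|)
\end{equation}
along points of differentiability. Moreover, $\nabla^2u$ is the density of the absolutely continuous part of $D^2u$.

We identify a function with the measure having it as Lebesgue density, and we set
\[
W:=D^2u+D_{xx}c(x,T(x)),\qquad \rho(x,y):=|\det D_{xy}c(x,y)|\,\frac{f(x)}{g(y)} .
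\]
Thus $W$ is a matrix-valued measure whose absolutely continuous part is $W_a:=\nabla^2u+D_{xx}c(x,T(x))$. The Monge--Amp\`ere equation takes the form
\begin{equation}\label{MA}
\nabla u(x)=-D_xc(x,T(x)),\qquad W_a(x)\ge0,\qquad \det W_a(x)=\rho(x,T(x))
\end{equation}
for a.e.\ $x$. This is classical, and a proof is included in Lemma \ref{good}. In particular $W\ge0$ as a measure.

We can now state the main theorem of \cite{CF}.

\begin{theorem}\label{t1}
Assume {\rm(\textbf{C0})--(\textbf{C3})}, and let $f$ and $g$ be positive and continuous. Then there is a relatively closed set $\Sigma\subset X$ with $|\Sigma|=0$ such that $u\in W^{2,p}_{loc}(X\setminus\Sigma)$ for all $1\le p<\infty$.
\end{theorem}

Since the proof is local, it also gives the Riemannian version stated in \cite{CF}.

\begin{corollary}\label{c1}
Let $\cM$ be a smooth closed Riemannian manifold with distance $d$, and let $T$ be the optimal map for the cost $d^2/2$ between two positive continuous probability densities. Then there are closed null sets $\Sigma_1,\Sigma_2\subset\cM$ such that $T:\cM\setminus\Sigma_1\to\cM\setminus\Sigma_2$ is a homeomorphism, and both $T$ and $T^{-1}$ are of class $W^{1,p}_{loc}$ for all $1\le p<\infty$.
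\end{corollary}

Both results follow from an $\e$-regularity statement for the following class.

\begin{definition}
Let $\cP=(c,f,g,u,T)$, where $c\in C^3(B_6\times B_6)$, $f,g\in C(B_6)$ are positive, $u$ is locally semiconvex in $B_5$, $T:B_5\to B_6$ is Borel, and \eqref{MA} holds a.e.\ in $B_5$. Set
\[
\delta(\cP):=\|D^3c\|_{L^\infty(B_6\times B_6)}+\osc_{B_6}\log f+\osc_{B_6}\log g .
\]
We say that $\cP$ is \emph{$\e$-flat} if $\delta(\cP)\le\e^2$ and:
\begin{itemize}
\item[(F1)] $c(\cdot,0)=c(0,\cdot)=0$, $D_{xy}c(0,0)=-\Id$, and $f(0)=g(0)=1$;
\item[(F2)] $\int_{B_5\cap T^{-1}(A)}f=\int_Ag$ for every Borel set $A\subset B_4$;
\item[(F3)] $|T(x)-x|\le1$ a.e.\ in $B_5$, and $\int_{B_5}|T(x)-x|\,dx\le\e$.
\end{itemize}
\end{definition}

\begin{proposition}\label{p1}
There is $\e_0>0$, depending only on $n$, such that if $\cP$ is $\e_0$-flat, then $u\in W^{2,p}_{loc}(B_1)$ for all $1\le p<\infty$.
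\end{proposition}

\begin{remark}
The proof also works for costs of class $C^{2,\beta}$ with $\beta\in(0,1)$. One replaces $\|D^3c\|_\infty$ by the seminorm $[D^2c]_\beta$, which gains a factor $C\theta^\beta$ instead of $C\theta$ in Lemma \ref{improve}. The constants then depend on $\beta$.
\end{remark}

\section{Proof of Proposition \ref{p1}}

In this section $\cP$ is $\e$-flat with $0<\e\le\e_0$, and $\e_0$ is small depending only on $n$. The letter $C$ denotes dimensional constants, $O(s)$ is a quantity or function bounded by $Cs$, and $\|\cdot\|$ is the operator norm. We write
\[
\phi:=u-\tfrac12|x|^2,\qquad \nu:=\tr W,\qquad \alpha:=\tfrac1{n+1}.
\]

\subsection{The Laplacian has small mass}
By (F1), the second order Taylor polynomial of $c$ at the origin is $-x\cdot y$. Since $\delta(\cP)\le\e^2$, we get $\|c+x\cdot y\|_{C^2}\le C\e^2$ and $f,g,\rho=1+O(\e^2)$. Hence, by \eqref{MA},
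\begin{equation}\label{errors}
\nabla\phi=T-x+O(\e^2),\qquad D^2\phi=W-\Id+O(\e^2),\qquad \det W_a=1+O(\e^2)
\end{equation}
in $B_5$. In particular $\int_{B_5}|\nabla\phi|\le C\e$ and $D^2\phi\ge-2\,\Id$. The arithmetic--geometric mean inequality gives $\nu\ge\tr W_a\ge n(\det W_a)^{1/n}$, and therefore
\begin{equation}\label{subharm}
\Delta\phi\ge-C\e^2\qquad\text{as measures in }B_5 .
\end{equation}

\begin{lemma}\label{basic}
The following estimates hold.
\begin{itemize}
\item[(a)] $|T(x)-x|\le C\e^\alpha$ for a.e.\ $x\in B_4$.
\item[(b)] $|\Delta\phi|(B_2)+|\nu-n|(B_2)\le C\e^{1+\alpha}$.
\item[(c)] $W(B_1)\ge\frac12|B_1|\,\Id$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $s:=\e^\alpha\le1/2$. Let $\phi$ be differentiable at $z\in B_4$, and write $\nabla\phi(z)=|\nabla\phi(z)|\,e$ with $|e|=1$. Since $\phi+|x|^2$ is convex, for a.e.\ $x\in B_s(z+se)\subset B_5$ we have
\[
\nabla\phi(z)\cdot(x-z)\le\nabla\phi(x)\cdot(x-z)+2|x-z|^2\le2s|\nabla\phi(x)|+8s^2 .
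\]
Averaging over this ball and dividing by $s$ gives $|\nabla\phi(z)|\le C\e s^{-n}+8s\le C\e^\alpha$. Now use \eqref{errors}.

(b) Fix $\eta\in C_c^\infty(B_3)$ with $0\le\eta\le1$ and $\eta=1$ in $B_2$. By (F3), $\eta\circ T$ vanishes a.e.\ outside $B_4$. So (F2) gives $\int_{B_4}\eta(T)f=\int_{B_4}\eta g$, whence $\int_{B_4}(\eta(T)-\eta)=O(\e^2)$. Using \eqref{errors}, Taylor's formula, (a), and (F3), we obtain
\begin{align*}
\int\eta\,\Delta\phi=-\int\nabla\eta\cdot\nabla\phi
&=\int_{B_4}\bigl[\eta(T)-\eta-\nabla\eta\cdot(T-x)\bigr]+O(\e^2)\\
&\le C\int_{B_4}|T-x|^2+C\e^2\le C\e^{1+\alpha}.
\end{align*}
By \eqref{subharm} this bounds $|\Delta\phi|(B_2)$. Finally, $\nu-n=\Delta\phi+O(\e^2)$.

(c) Fix $\zeta\in C_c^\infty(B_1)$ with $0\le\zeta\le1$ and $\int\zeta\ge\frac34|B_1|$. Since $W\ge0$,
\[
W(B_1)\ge\int\zeta\,dW=\Bigl(\int\zeta\Bigr)\Id-\int\nabla\zeta\otimes\nabla\phi+O(\e^2),
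\]
and the last integral is $O(\e)$.
\end{proof}

\subsection{Improvement of flatness}\label{sect:improve}
We first describe a change of variables that applies to any data satisfying \eqref{MA}. Take a point $(x_0,y_0)$ at which $M:=-D_{xy}c(x_0,y_0)$ is invertible, and an invertible matrix $P$. Set
\[
\lambda:=\bigl(\rho(x_0,y_0)(\det P)^2\bigr)^{1/n},\qquad Q:=\lambda M^{-1}P^{-t},
\]
so that $P^tMQ=\lambda\,\Id$ and $f(x_0)|\det P|=g(y_0)|\det Q|$. Writing $x=x_0+Px'$ and $y=y_0+Qy'$, we define the \emph{rescaling} $\cP'$ associated with $(x_0,y_0,P)$ by
\begin{gather*}
c'(x',y'):=\frac{c(x,y)-c(x,y_0)-c(x_0,y)+c(x_0,y_0)}{\lambda},\qquad u'(x'):=\frac{u(x)+c(x,y_0)}{\lambda},\\
f'(x'):=\frac{f(x)}{f(x_0)},\qquad g'(y'):=\frac{g(y)}{g(y_0)},\qquad T'(x'):=Q^{-1}(T(x)-y_0).
\end{gather*}
Then $\cP'$ satisfies (F1). The chain rule gives $\nabla u'=-D_{x'}c'(x',T')$, $\rho'=\rho/\rho(x_0,y_0)$, and $W'=\lambda^{-1}P^tWP$. The last identity is written for densities; for measures it reads
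\[
W'(E')=\lambda^{-1}|\det P|^{-1}\,P^t\,W(x_0+PE')\,P .
\]
Hence $\cP'$ satisfies \eqref{MA}. Also, $f\,dx$ and $g\,dy$ become $f'dx'$ and $g'dy'$ multiplied by the same constant, so the mass balance is preserved.

\begin{lemma}\label{improve}
There is a dimensional constant $\theta\in(0,\frac1{24}]$ with the following property. For each $z\in B_1$ there are a point $y_0$ and a matrix $R$, with $\det R=1$ and $\|R^{\pm1}\|\le2$, such that the rescaling $\cP'$ associated with $(z,y_0,P)$, where $P=\theta R$, satisfies:
\begin{itemize}
\item[(i)] $\|Q\|\le2\theta$, the sets $z+PB_6$ and $y_0+QB_6$ lie in $B_2$, and $\|D^3c'\|_\infty\le\frac12\|D^3c\|_\infty$. In particular, $\delta(\cP')\le\delta(\cP)$.
\item[(ii)] $\cP'$ is $\e'$-flat, where $\e':=\max\{\e/2,\ \delta(\cP')^{1/2}\}\le\e$.
\end{itemize}
\end{lemma}

\begin{proof}
We shall fix $\theta$ first and then $\e_0$; the constants $C$ depend on neither. Let $w$ be the Newtonian potential of the restriction of $\Delta\phi$ to $B_2$, so that $h:=\phi-w$ is harmonic in $B_2$. The gradient of the fundamental solution is locally integrable, so Lemma \ref{basic}(b) gives
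\begin{equation}\label{harm}
\int_{B_2}|\nabla\phi-\nabla h|=\int_{B_2}|\nabla w|\le C\e^{1+\alpha}.
\end{equation}
Thus $\int_{B_2}|\nabla h|\le C\e$, and interior estimates for harmonic functions give $|\nabla h|+|D^2h|+|D^3h|\le C\e$ in $B_{3/2}$. We choose
\[
y_0:=z+\nabla h(z),\qquad H:=D^2h(z),\qquad R:=e^{-H/2}.
\]
Then $R=\Id+O(\e)$, and $\det R=1$ because $\tr H=0$. Since $M=\Id+O(\e^2)$ and $\lambda=\theta^2(1+O(\e^2))$, we have
\[
Q=\theta\bigl(R^{-1}+O(\e^2)\bigr),\qquad QP^{-1}=\Id+H+O(\e^2).
\]
For $x'\in B_6$ we have $|x-z|\le12\theta\le1/2$, so $z+PB_6\subset B_{3/2}$. Similarly, $y_0+QB_6\subset B_2$. Also $\|D^3c'\|_\infty\le C\lambda^{-1}\theta^3\|D^3c\|_\infty\le C\theta\|D^3c\|_\infty$. This proves (i) if $\theta$ is small.

For (ii) we must check (F2) and (F3). For a.e.\ $x=z+Px'\in B_5$,
\begin{equation}\label{newT}
\begin{split}
Q\bigl(T'(x')-x'\bigr)&=T(x)-y_0-QP^{-1}(x-z)\\
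&=T(x)-x-\nabla h(z)-H(x-z)+O(\e^2).
\end{split}
\end{equation}
If $x'\in B_5$, the right-hand side equals $\nabla\phi(x)-\nabla h(x)+O(\e\theta^2+\e^2)$, by \eqref{errors} and Taylor's formula for $\nabla h$. Since $\|Q^{-1}\|\le2/\theta$, \eqref{harm} yields
\[
\int_{B_5}|T'(x')-x'|\,dx'\le C\theta\e+C\theta^{-n-1}\e^{1+\alpha}\le\frac\e2,
\]
provided $\theta$, and then $\e_0$, are small enough. By \eqref{newT} and Lemma \ref{basic}(a), we also have
\begin{equation}\label{newsup}
|T'(x')-x'|\le C\theta^{-1}\e^\alpha<1\qquad\text{for a.e.\ }x=z+Px'\in B_3 .
\end{equation}
So $\cP'$ satisfies (F3) with $\e/2$ in place of $\e$. Finally, for a.e.\ $x\in B_5$ with $T'(x')\in B_4$ we have $T(x)\in B_2$ by (i), hence $x\in B_3$ by (F3), hence $x'\in B_5$ by \eqref{newsup}. Therefore (F2) for $\cP$ implies (F2) for $\cP'$.
\end{proof}

Fix $z\in B_1$. Let $\cP_1$ be obtained by applying Lemma \ref{improve} to $\cP$ at $z$, and let $\cP_{k+1}$ be obtained by applying it to $\cP_k$ at the origin. Every $\cP_k$ is $\e$-flat. Its variable $x'$ is related to the original one by $x=z+\theta^kS_kx'$, where
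\begin{equation}\label{Sk}
S_0=\Id,\qquad \det S_k=1,\qquad \|S_k^{-1}\|\le2\|S_{k-1}^{-1}\|.
\end{equation}
Let $W_k$ and $\nu_k$ be the measures associated with $\cP_k$. Then $W_k=\kappa_kS_k^tWS_k$ for some constant $\kappa_k>0$. Taking determinants of the absolutely continuous parts and using \eqref{errors} for $\cP$ and $\cP_k$, we see that $\frac12\le\kappa_k\le2$. For $k\ge1$, consider the ellipsoids
\[
E_k:=z+\theta^kS_kB_1\subset B_2 .
\]
If $E'\subset B_1$ is Borel and $E=z+\theta^kS_kE'$, then $W(E)=\kappa_k^{-1}\theta^{kn}S_k^{-t}W_k(E')S_k^{-1}$. Taking traces, and applying Lemma \ref{basic}(c) to $\cP_k$ for the second inequality, we get
\begin{equation}\label{traces}
\nu(E)\le2\theta^{kn}\|S_k^{-1}\|^2\,\nu_k(E'),\qquad \nu(E_k)\ge\tfrac14\|S_k^{-1}\|^2\,|E_k| .
\end{equation}

\subsection{Density estimate}
For $t\ge0$, let $(\nu-t)_+$ be the positive part of the signed measure $\nu-t\,dx$. Note that it dominates the singular part of $\nu$. Define
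\[
N_\e(t):=\sup\bigl\{(\nu-t)_+(B_1):\ \cP\text{ is $\e$-flat}\bigr\}.
\]
This function is nonincreasing in $t$, and $N_\e(0)\le C$ by Lemma \ref{basic}(b).

\begin{lemma}\label{decay}
There are dimensional constants $K,C_0>1$ such that
\[
N_\e(Kt)\le C_0\,\e\,N_\e(t)\qquad\text{for all }t\ge1 .
\]
\end{lemma}

\begin{proof}
Fix an $\e$-flat $\cP$. For $z\in B_1$, let $k(z)$ be the first $k\ge1$ such that
\begin{equation}\label{stop}
\nu(E_k)>2n|E_k|,
\end{equation}
and let $k(z)=\infty$ if there is none. By \eqref{traces} and $S_0=\Id$, we have $\|S_j^{-1}\|^2\le8n$ for $0\le j<k(z)$. Hence, by \eqref{Sk}, $\|S_j^{-1}\|^2\le32n$ for every finite $j\le k(z)$. Since $\det S_j=1$, we also have $\|S_j\|\le\|S_j^{-1}\|^{n-1}$. So there is a dimensional constant $L\ge1$ such that
\begin{equation}\label{round}
B_{\theta^j/L}(z)\subset E_j\subset B_{L\theta^j}(z)\qquad\text{for every finite $j$ with }1\le j\le k(z).
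\end{equation}
Set $K:=\max\{2nL^n,64n\}$ and
\[
G:=\Bigl\{z\in B_1:\ \liminf_{r\to0}\frac{\nu(B_r(z))}{|B_r|}\le K\Bigr\}.
\]
The quotient above tends to the density of $\nu$ at Lebesgue-a.e.\ point, and to $+\infty$ at a.e.\ point for the singular part of $\nu$ \cite[Theorems 7.14 and 7.15]{R}. Therefore $(\nu-Kt)_+(G)=0$ for $t\ge1$.

If $k(z)=\infty$, then $z\in G$ by \eqref{round}. So for $z\in B_1\setminus G$ the index $k=k(z)$ is finite, and we set $E(z):=E_k$ and $r(z):=\theta^k/L$. By the first inequality in \eqref{traces}, every Borel set $E=z+\theta^kS_kE'\subset E(z)$ satisfies
\[
\nu(E)-Kt|E|\le K\theta^{kn}\bigl(\nu_k(E')-t|E'|\bigr)\le K\theta^{kn}N_\e(t),
\]
where we used that $\cP_k$ is $\e$-flat. Consequently,
\begin{equation}\label{onepiece}
(\nu-Kt)_+(E(z))\le C\,|E(z)|\,N_\e(t).
\end{equation}

By Vitali's lemma there are countably many points $z_i\in B_1\setminus G$ such that, with $r_i:=r(z_i)$, the balls $B_{r_i/5}(z_i)$ are disjoint and the balls $B_{r_i}(z_i)\subset E(z_i)$ cover $B_1\setminus G$. Let $\mu$ be the restriction of $|\nu-n|$ to $B_2$. If $x\in B_{r_i}(z_i)$, then \eqref{round} and \eqref{stop} give
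\[
\mu\bigl(B_{2L^2r_i}(x)\bigr)\ge\mu(E(z_i))\ge n|E(z_i)|\ge n|B_{r_i}| .
\]
So the Hardy--Littlewood maximal function of $\mu$ is at least $1/C$ on all these balls. By the weak type $(1,1)$ inequality \cite[Theorem 7.4]{R} and Lemma \ref{basic}(b),
\[
\sum_i|E(z_i)|\le C\sum_i|B_{r_i/5}(z_i)|\le C\mu(\R^n)\le C\e .
\]
Summing \eqref{onepiece} over the points $z_i$, we obtain $(\nu-Kt)_+(B_1)\le C\e N_\e(t)$. Taking the supremum over $\cP$ concludes the proof.
\end{proof}

\subsection{$W^{2,p}$ estimate}

\begin{proof}[Proof of Proposition \ref{p1}]
It suffices to consider $p\ge2$. Suppose first that $\cP$ is $\e$-flat with $\e=\e(p):=\min\{\e_0,K^{-p}/C_0\}$. Lemma \ref{decay} gives $N_\e(K^j)\le CK^{-jp}$ for all $j\ge0$, so $N_\e(t)\le C_p(1+t)^{-p}$ for $t\ge0$. Letting $t\to\infty$ shows that $\nu$ has no singular part in $B_1$. Moreover,
\[
\int_{B_1}\nu^p\,dx=p(p-1)\int_0^\infty t^{p-2}\,(\nu-t)_+(B_1)\,dt<\infty .
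\]
Since $0\le W\le\nu\,\Id$ and $W-D^2u$ is bounded, we conclude that $u\in W^{2,p}(B_1)$.

Now assume only that $\cP$ is $\e_0$-flat. Fix $z\in B_1$ and consider the rescalings $\cP_k$. By Lemma \ref{improve}(i), $\|D^3c_k\|_\infty\to0$. The oscillations in $\delta(\cP_k)$ are those of $\log f$ and $\log g$ on subsets of $B_2$ of diameter at most $12(2\theta)^k$. Hence $\delta(\cP_k)\to0$, by the continuity of $f$ and $g$. By Lemma \ref{improve}(ii), $\cP_k$ is $\e_k$-flat with
\[
\e_k:=\max\{\e_{k-1}/2,\ \delta(\cP_k)^{1/2}\}\longrightarrow0 .
\]
For $k$ large we have $\e_k\le\e(p)$, so $u_k\in W^{2,p}(B_1)$ by the first part of the proof. Up to an affine change of variables, $u$ is a multiple of $u_k$ plus a $C^3$ function. Thus $u$ is of class $W^{2,p}$ in a neighborhood of $z$. Since $z$ and $p$ were arbitrary, the proposition follows.
\end{proof}

\section{Proof of Theorem \ref{t1} and Corollary \ref{c1}}

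It remains to show that almost every point admits a flat rescaling. Let
\[
v(y):=\sup_{x\in X}\{-c(x,y)-u(x)\}.
\]
By (\textbf{C0}), $v$ is bounded and locally semiconvex in $Y$. Let $X_0$ be the set of points $x\in X$ such that \eqref{support} holds, $u$ is twice differentiable at $x$, and $v$ is differentiable at $T(x)\in Y$. Since $T_\sharp f=g$ and $f>0$, preimages of null sets under $T$ are null, so $|X\setminus X_0|=0$. The following facts are standard (compare \cite[Section 3]{DF}).

\begin{lemma}\label{good}
Let $\bar x\in X_0$ and $\bar y:=T(\bar x)$. Set $M:=-D_{xy}c(\bar x,\bar y)$ and $A:=M^{-1}W_a(\bar x)$. Then, for $x$ ranging in $X_0$:
\begin{itemize}
\item[(a)] $x\to\bar x$ if and only if $T(x)\to\bar y$;
\item[(b)] $T(x)=\bar y+A(x-\bar x)+o(|x-\bar x|)$ as $x\to\bar x$;
\item[(c)] \eqref{MA} holds at $\bar x$. In particular, $W_a(\bar x)$ is positive definite.
\end{itemize}
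\end{lemma}

\begin{proof}
Let $x\in X_0$. By \eqref{support}, $u+c(\cdot,T(x))$ has a minimum at $x$, and $v+c(x,\cdot)$ has a minimum at $T(x)$. Hence
\begin{equation}\label{first}
\nabla u(x)=-D_xc(x,T(x)),\qquad\nabla v(T(x))=-D_yc(x,T(x)),\qquad W_a(x)\ge0 .
\end{equation}

(a) If $x\to\bar x$, then by (\textbf{C0}) and \eqref{first},
\[
D_xc(\bar x,T(x))=-\nabla u(x)+o(1)\longrightarrow-\nabla u(\bar x)=D_xc(\bar x,\bar y).
\]
By (\textbf{C1}) and (\textbf{C3}), the map $D_xc(\bar x,\cdot)$ is an injective local diffeomorphism, so its inverse is continuous. Thus $T(x)\to\bar y$. The converse is proved in the same way, using $v$ and (\textbf{C2}).

(b) Expanding the first identity in \eqref{first} by means of \eqref{alex} and (a), we find
\[
W_a(\bar x)(x-\bar x)=M(T(x)-\bar y)+o\bigl(|x-\bar x|+|T(x)-\bar y|\bigr).
\]
Since $M$ is invertible, (b) follows.

(c) By (b), $T$ maps $X_0\cap B_r(\bar x)$ into an $o(r)$-neighborhood of $\bar y+AB_r$. Comparing masses and letting $r\to0$, we get $f(\bar x)\le g(\bar y)|\det A|$. So $A$ is invertible. Then (a) and (b) give $X_0\cap T^{-1}(\bar y+AB_r)\subset B_{r+o(r)}(\bar x)$, which yields the opposite inequality. Hence $\det W_a(\bar x)=\rho(\bar x,\bar y)$.
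\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Fix $\bar x\in X_0$. For small $\tau>0$, let $\cP'$ be the rescaling of Section \ref{sect:improve} associated with $(\bar x,\bar y,P)$, where $P:=\tau W_a(\bar x)^{-1/2}$. By Lemma \ref{good}(c), $\lambda=\tau^2$ and $Q=AP$.

As $\tau\to0$, we have $\delta(\cP')\to0$, because $f$ and $g$ are continuous and $\|D^3c'\|_\infty$ is of order $\tau$. By Lemma \ref{good}(b), $T'(x')-x'\to0$ in $L^\infty(B_5)$, which gives (F3) with $\e=\e_0$ for small $\tau$. By Lemma \ref{good}(a) and (b), if $\tau$ is small, then every $x\in X_0$ with $T'(x')\in B_4$ satisfies $x'\in B_5$. So (F2) follows from $T_\sharp f=g$.

Thus $\cP'$ is $\e_0$-flat for some $\tau>0$. By Proposition \ref{p1}, $u\in W^{2,p}_{loc}(U_{\bar x})$ for all $p<\infty$, where $U_{\bar x}:=\bar x+PB_1$. The set
\[
\Sigma:=X\setminus\bigcup_{\bar x\in X_0}U_{\bar x}
\]
is relatively closed, is independent of $p$, and is contained in the null set $X\setminus X_0$.
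\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Let $c=d^2/2$. We use the following facts from \cite{Mc,CMS}. There are semiconvex functions $u,v$ on $\cM$ with $u(x)+v(y)+c(x,y)\ge0$; let $\Gamma$ be the compact set where equality holds. If $u$ is differentiable at $x$, then $T(x)=\exp_x\nabla u(x)$ is the only $y$ with $(x,y)\in\Gamma$. The same holds for $v$ and the optimal map $T^*(y)=\exp_y\nabla v(y)$ from $g$ to $f$. Finally, if $u$ is twice differentiable at $x$, then $T(x)$ is not in the cut locus of $x$ \cite[Proposition 4.1]{CMS}. In that case $c$ is smooth near $(x,T(x))$, with $D_{xy}c$ invertible.

Define $X_0$ as before. Lemma \ref{good}(a) now follows from the compactness of $\Gamma$. The rest of that lemma, and the proof of Theorem \ref{t1}, take place in charts around $\bar x$ and $\bar y$ and apply unchanged. So $u$, and by symmetry $v$, are of class $W^{2,p}_{loc}$ for all $p<\infty$ in open sets $U$ and $V$ of full measure. In these sets, $T$ and $T^*$ respectively are continuous and of class $W^{1,p}_{loc}$. The sets $U\cap T^{-1}(V)$ and $V\cap(T^*)^{-1}(U)$ are open and have full measure. By the description of $\Gamma$, the maps $T$ and $T^*$ are mutually inverse between them. We take $\Sigma_1$ and $\Sigma_2$ to be their complements.
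\end{proof}

\end{document}
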